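# Sharp bounds on the average order of dominating sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beaton and Cameron proved that $\operatorname{avd}(G)\le 2n/3$ for graphs without isolated vertices. We extend this to $\operatorname{avd}(G)\le\frac{2^\delta+\delta+1}{2^{\delta+1}+\delta+1}\,n$ for minimum degree $\delta$. We also sharpen it to $2n/3-t/33$, where $t$ counts the vertices that are neither leaves nor stems, and the constant $1/33$ is optimal. For every $n$ we determine the unique maximizer among graphs of minimum degree at least two. As a corollary we prove a conjecture of Chen, He, Lai and Li.

## 1. Introduction

Graphs are finite and simple, and $n$ is the order of $G$. The mean size of a dominating set of $G$ is denoted by $\operatorname{avd}(G)$.

A *leaf* is a vertex of degree one, and its neighbour is a *stem*. In a $K_2$ component we designate one vertex as the stem and the other as the leaf. All remaining non-isolated vertices are *core* vertices. A stem $s$ has $k_s$ leaves, and $L[s]$ consists of $s$ and these leaves. A graph is *star-like* if every vertex is a leaf or a stem with $k_s\le2$. Put
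$$\sigma(k)=\operatorname{avd}(K_{1,k})=1+\frac k2+\frac{k-2}{2(2^k+1)}=\frac{2(k+1)}3-\frac{(k-2)(2^k-2)}{6(2^k+1)}.$$

### Previous results

Let $G$ have minimum degree $\delta\ge1$.

- Beaton and Brown [1] proved that $\operatorname{avd}(G)\le 3n/4$ and $\operatorname{avd}(G)\le\big(\frac12+\frac{\delta}{2^{\delta+1}-2}\big)n$. They conjectured the bound $2n/3$, which Erey [5] proved for forests.
- Beaton and Cameron [2] proved that $\operatorname{avd}(G)\le2n/3$, with equality exactly for star-like graphs. Their Problem 1 asks for the maximizers of each order subject to $\delta\ge k$, for $k\ge2$. They report computations for $n\le9$.
- Chen, He, Lai and Li [3] studied a local version of the average. Their Lemma 3.7, applied to closed neighbourhoods, gives $\operatorname{avd}(G)\le\big(\frac12+\frac{\delta+1}{2^{\delta+2}-2}\big)n$.

These are the best bounds I know of.

### New results

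**Theorem 1.** *If $G$ has minimum degree at least $\delta\ge1$, then*
$$\operatorname{avd}(G)\le\frac{2^\delta+\delta+1}{2^{\delta+1}+\delta+1}\,n=\Big(\frac12+\frac{\delta+1}{2^{\delta+2}+2\delta+2}\Big)n.$$

The case $\delta=1$ is the Beaton–Cameron bound. For every $\delta\ge2$ the constant is smaller than all those above.

| $\delta$ | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| previous constant | 2/3 | 19/30 | 18/31 | 23/42 |
| Theorem 1 | 7/11 (optimal) | 3/5 | 21/37 | 19/35 |

For $\delta\ge3$ we do not determine the optimal constant, but the excess over $1/2$ is asymptotically optimal as $\delta\to\infty$ (Proposition 6).

**Theorem 2.** *Let $G$ have no isolated vertices, $t$ core vertices, and $q$ components isomorphic to $C_4$. Then*
$$\operatorname{avd}(G)\le\sum_{s\text{ stem}}\sigma(k_s)+\frac{5t}8+\frac q{22}.\tag{1}$$
*Consequently*
$$\operatorname{avd}(G)\le\frac{2n}3-\frac t{33},\tag{2}$$
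*with equality in (2) if and only if every component is star-like or is $C_4$. Moreover, every connected graph with $\delta\ge2$ other than $C_4$ satisfies $\operatorname{avd}(G)\le5n/8$.*

The next theorem solves the problem of Beaton and Cameron for $k=2$.

**Theorem 3.** *Let $n=4p+r$ with $p\ge1$ and $0\le r\le3$. Among graphs of order $n$ with $\delta\ge2$, the unique maximizer of $\operatorname{avd}$ is $(p-1)C_4\cup C_{4+r}$.*

Let $\operatorname{avd}_v(G)$ be the mean size of a dominating set containing $v$. Part (a) below is Conjecture 6.1 of [3]. Part (b) improves the bound $(5n-1)/6$ of [3] for $n\ge4$.

**Corollary 4.** *Let $G$ have no isolated vertices.*

*(a) If $v$ is a stem, then $\operatorname{avd}_v(G)\le(4n+1)/6$, with equality if and only if $k_v=1$ and $G$ is star-like.*

*(b) Every vertex $v$ satisfies $\operatorname{avd}_v(G)\le(2n+1)/3$.*

We count critical vertices, as in [1, 2]. We also condition on a random set outside a neighbourhood, as in the occupancy method [4]. The new ingredient is a discharging argument in which private neighbours pay the vertex that dominates them. No computer search is used.

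## 2. Views and clusters

Throughout, $S$ is a uniformly random dominating set. For a vertex $v$, let
$$P(v)=\{y:N[y]\cap S=\{v\}\},\qquad Q(v)=P(v)\setminus\{v\}.$$
Call $v$ *critical* if $P(v)\neq\emptyset$. Adding $v$ is a bijection from the dominating sets omitting $v$ to those containing $v$ non-critically. Hence, as observed in [1],
$$2\Pr(v\in S)=1+\Pr(v\text{ is critical}).\tag{3}$$

Fix $v$ and a possible value $R$ of $S\setminus N[v]$. The *view* $R$ at $v$ is the family of dominating sets with this value. Let $Y=V\setminus N[R]$, so that $v\in Y$. In the member $R\cup T$, where $T\subseteq N[v]$, we have
$$P(z)=\{y\in Y:N[y]\cap T=\{z\}\}\qquad(z\in T).\tag{4}$$

A *base* is a member $B$ of the view with $v\notin B$. Call $M\subseteq B\cap N(v)$ *removable* if the vertices other than $v$ left undominated by $B\setminus M$ are exactly those of $M$. In that case $B_M=(B\setminus M)+v$ belongs to the view and has $Q(v)=M$.

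Let $K(B)$ be the set of $u$ for which $\{u\}$ is removable. Distinct $u,u'\in K(B)$ are *compatible* if $\{u,u'\}$ is removable. The *cluster* of $B$ consists of $B$, $B+v$, the sets $B_{\{u\}}$ for $u\in K(B)$, and the sets $B_{\{u,u'\}}$ for compatible pairs.

**Lemma 5.**

*(a) If $Y=\{v\}$, the view consists of the sets $R\cup T$ with $\emptyset\ne T\subseteq N[v]$. In all of them $Q(v)=\emptyset$, and $v$ is critical only for $T=\{v\}$.*

*(b) The clusters are disjoint. If $Y\neq\{v\}$, every member of the view outside the clusters has $|Q(v)|\ge2$.*

*(c) Incompatible vertices of $K(B)$ have a common neighbour other than $v$. Each $u\in K(B)$ is incompatible with at most $d(u)-1$ others.*

*(d) If $z\in B\cap N(v)$ and $R+z$ is a base, then $K(B)\subseteq\{z\}$.*

*Proof.* Part (a) follows from (4).

(b) A member $S$ of the cluster of $B$ determines $B=(S-v)\cup Q(v)$, so the clusters are disjoint. Now let $S$ be a member of the view containing $v$. If $P(v)=\emptyset$, then $S-v$ is a base. If $Q(v)=\{u\}$, then $B=S-v+u$ is a base and $S=B_{\{u\}}$. If $P(v)=\{v\}$, then $S=R+v$ and $Y=\{v\}$.

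(c) If $u,u'$ are incompatible, some $y\notin\{v,u,u'\}$ is dominated by $B-u$ and by $B-u'$, but not by $B-u-u'$. Thus $N[y]\cap B=\{u,u'\}$. So $y\in N(u)-v$, and $y$ determines $u'$.

(d) For $u\in N(v)-z$, the set $B-u$ contains $R+z$ and so is dominating. ∎

## 3. Proof of Theorem 1

The case $\delta=1$ is in [2] and also follows from Theorem 2. Let $\delta\ge2$ and put
$$c=\frac{\delta+1}{2^{\delta+1}+\delta+1}\le\frac3{11},\qquad x_u=1-c-\frac{2c}{d(u)},\qquad y_u=x_u-\frac{1-c}2 .$$
For every $d\ge\delta$ we have
$$c\ge\frac{d+1}{2^{d+1}+d+1}\ge\frac d{2^{d+1}}.\tag{5}$$
Also $\frac{1-c}{4c}\ge\frac23\ge\frac{d+2}{d(d+1)}$, which gives
$$y_u\ge\frac{2c}{d(u)(d(u)+1)}>0.\tag{6}$$

Give each critical vertex charge $1$ and every other vertex charge $0$. Whenever $u\in Q(a)$, let $u$ *pay* $x_u$ to $a$. A payment raises the charge of the payer and lowers that of the recipient by the same amount. By (3), it suffices to show that every vertex has expected final charge at most $c$.

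Fix a vertex $v$ of degree $d$ and a view at $v$. The *excess* of a set is the final charge of $v$ minus $c$. We show that the total excess of the view is at most $0$.

If $Y=\{v\}$, then by Lemma 5(a) and (5) the total excess is
$$1+dx_v-c(2^{d+1}-1)=d+1-c(2^{d+1}+d+1)\le0 .$$

Suppose $Y\ne\{v\}$. A set with distinct $u,u'\in Q(v)$ has excess at most $-y_u-y_{u'}<0$. By Lemma 5(b), we need only consider the clusters.

At first ignore the payments made by $v$. Let $k=|K(B)|$. The sets $B$ and $B+v$ each have excess $-c$, and $B_{\{u\}}$ has excess $2c/d(u)$. By Lemma 5(c), each $u\in K(B)$ has at least $k-d(u)$ compatible partners. So the cluster of $B$ has excess at most
$$-2c+\sum_{u\in K(B)}\Big(\frac{2c}{d(u)}-\max\{k-d(u),0\}\,y_u\Big).\tag{7}$$
Each summand is at most $2c/k$. This is clear for $k\le d(u)$ and follows from (6) for $k>d(u)$. Thus (7) is at most $0$.

The vertex $v$ pays only in bases of the form $R+z$. Let $J$ be the set of such $z\in N(v)$, and assume $j=|J|\ge1$. There are $2^d-2^{d-j}$ bases meeting $J$. By Lemma 5(d), the $j2^{d-j}$ bases meeting $J$ exactly once have $|K(B)|\le1$, so (7) is at most $-c$ for them. Those meeting $J$ at least twice have $K(B)=\emptyset$, so (7) equals $-2c$. Including the payments by $v$, the total excess is therefore at most
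$$jx_v-2c(2^d-2^{d-j})+cj2^{d-j}=j\Big(x_v-c2^d\cdot\frac1j\sum_{i=1}^j\frac i{2^i}\Big).$$
The sequence $i/2^i$ is nonincreasing, so the bracket is largest at $j=d$. There the whole expression equals $d-c2^{d+1}$, which is at most $0$ by (5). ∎

**Proposition 6.** *The $\delta$-dimensional hypercube satisfies*
$$\frac{\operatorname{avd}(G)}n\ge\frac12+\frac{\delta+1}{2^{\delta+2}}\Big(1-\frac{\delta(\delta+1)}{2^\delta}\Big).$$

*Proof.* Let $\mathcal U_u$ be the family of subsets of $V$ dominating every vertex except possibly $u$. Let $\mathcal Z_u$ consist of its members disjoint from $N[u]$. Choose $Z$ uniformly from $\mathcal U_u$. This family is closed upwards, so $\Pr(Z\cap A=\emptyset)\le2^{-|A|}$ for every set $A$.

Exactly $\delta(\delta+1)/2$ vertices $w\ne u$ have $N[w]\cap N[u]\ne\emptyset$, and each has $|N[w]\setminus N[u]|=\delta-1$. So $Z\setminus N[u]$ dominates $V-u$ with probability at least $1-\delta(\delta+1)2^{-\delta}$. Given this event, $Z\cap N[u]$ is a uniform subset of $N[u]$. Hence
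$$|\mathcal Z_u|\ge2^{-\delta-1}\big(1-\delta(\delta+1)2^{-\delta}\big)|\mathcal U_u|.$$

For $Z\in\mathcal Z_u$ and $v\in N[u]$, the set $Z+v$ is dominating and has $P(v)=\{u\}$. This gives $(\delta+1)\sum_u|\mathcal Z_u|$ distinct pairs consisting of a dominating set and a critical vertex. Since $\mathcal U_u$ contains all dominating sets, (3) completes the proof. ∎

## 4. Proof of Theorem 2

The parameter $\operatorname{avd}$ is additive over components, and $\operatorname{avd}(C_4)=\frac{28}{11}=\frac52+\frac1{22}$. To prove (1) we may therefore assume that $G$ is connected and $G\neq C_4$.

A core vertex is *thin* if it has degree $2$, and *thick* otherwise. Put $e_a=1$ if $a$ is thin, and $e_a=0$ otherwise. A *twin* is a thin vertex with the same open neighbourhood as another thin vertex.

A *square* is a $4$-cycle with at least three thin vertices. Since $G\ne C_4$, a square has exactly three, and the thin triples of different squares are disjoint. If two thin vertices are adjacent and one of them is a twin, then both lie in a square.

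### 4.1 The payments

Give each critical core vertex charge $8$ and every other core vertex charge $0$. Whenever a core vertex $u$ lies in $Q(a)$, it pays $a$ as follows.

| payer $u$ | $P(a)=\{u\}$ | $P(a)=\{a,u\}$ | $\lvert Q(a)\rvert\ge2$ |
|---|---|---|---|
| thick | 7 | 6 | 4 |
| twin | 4 | 4 | 4 |
| thin non-twin in a triangle | 2 | 5 | 5 |
| any other thin vertex | $2+e_a$ | 8 | 5 |

There is one *extra payment*: if $u$ and $a$ are adjacent thin vertices and $P(a)=N[a]-u$, then $u$ pays $1$ to $a$.

If $a$ is a core vertex, then $Q(a)$ consists of core vertices, because a stem outside $S$ has its leaves in $S$. Write $\operatorname{ch}(v)$ for the final charge of a core vertex $v$.

**Lemma 7.** $\displaystyle\operatorname{avd}(G)\le\sum_s\sigma(k_s)+\frac t2+\frac1{16}\sum_{v\text{ core}}\mathbb E\operatorname{ch}(v)$.

*Proof.* Fix a stem $s$ with $k$ leaves, and condition on $S\setminus L[s]$. If this set dominates $V\setminus L[s]$, then $S\cap L[s]$ is a uniform dominating set of the star, with mean size $\sigma(k)$.

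Otherwise it leaves some $u\notin L[s]$ undominated. Each other star $L[s']$ is dominated by $S\cap L[s']$, so $u$ is a core vertex. Now $s\in S$, $u\in Q(s)$, and the leaves of $s$ are unconstrained. The mean size of $S\cap L[s]$ is $1+k/2$, which is at most $\sigma(k)$ for $k\ge2$. For $k=1$ it equals $\sigma(1)+1/6$. In that case $u$ pays $s$ at least $2$ when the leaf is in $S$, and at least $4$ when it is not. So $s$ receives on average at least $3>16/6$.

Thus $16\big(\mathbb E|S\cap L[s]|-\sigma(k_s)\big)$ is at most the expected amount received by $s$. The sum of $\operatorname{ch}(v)$ over the core is $8$ times the number of critical core vertices, plus the total received by stems. Applying (3) to the core vertices finishes the proof. ∎

### 4.2 Thick vertices

**Lemma 8.** *If $v$ is thick, then $\mathbb E\operatorname{ch}(v)\le2$.*

*Proof.* Fix a view at $v$, put $d=d(v)\ge3$, and call $\operatorname{ch}(v)-2$ the excess. If $Y=\{v\}$, the total excess is $8+7d-2(2^{d+1}-1)<0$. So assume $Y\ne\{v\}$. Sets with $|Q(v)|\ge2$ have negative excess, so we need only consider clusters.

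At first ignore the payments made by $v$. The sets $B$ and $B+v$ contribute $-4$ together. The set $B_{\{u\}}$ has excess at most $w_u$, where $w_u=0$ for thick $u$, $w_u=2$ for a twin, and $w_u=4$ otherwise. A compatible pair of thin vertices $u,u'$ contributes $-(w_u+w_{u'})/2$.

Suppose $K(B)$ has $k$ thin vertices, and let $\nu_u$ count the thin vertices compatible with $u$. The cluster has excess at most
$$-4+\sum_{u\in K(B)\text{ thin}}w_u\Big(1-\frac{\nu_u}2\Big).\tag{8}$$
By Lemma 5(c), a non-twin has $\nu_u=k-1$ and a twin has $\nu_u\ge k-2$. Their summands are at most $6-2k$ and $4-k$, respectively. Both are at most $4/k$ for positive integers $k$. So (8) is at most $0$.

It remains to include the payments by $v$. These occur in bases $R+z$, where $P(z)=Y$. If $Y\ne\{v,z\}$, then $v$ pays $4$ and $K(R+z)=\emptyset$, so this cluster has excess $0$.

The equality $Y=\{v,z\}$ holds for at most one $z$. In that case $K(R+z)=\{z\}$ and $v$ pays $6$. The cluster has excess $8-p$, where $p$ is the middle entry in the row of $z$ in the payment table. The vertex $z$ is not a twin, since its twin would also lie in $Y$. So the excess is $0$ unless $z$ is thick or is a thin vertex in a triangle, and then it is at most $3$.

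In these last two cases consider the base $B^*=R\cup N(v)$, in which $v$ pays nothing. By Lemma 5(d), $K(B^*)\subseteq\{z\}$. If $z$ is thin and in a triangle, its other neighbour lies in $B^*$, so $K(B^*)=\emptyset$. In both cases (8) equals $-4$ for $B^*$, which compensates for the excess of at most $3$. ∎

### 4.3 Squares

**Lemma 9.** *The three thin vertices of a square have total expected charge at most $6$.*

*Proof.* Let the square be $a\,u\,b\,u'$ with $u,b,u'$ thin. Condition on $S$ outside the square, and let $T$ be the part of $S$ inside it. Payments among $u,b,u'$ cancel. Their only payments to $a$ are $4$ when $T=\{a,u\}$ and $4$ when $T=\{a,u'\}$. There are three cases.

- *Some vertex outside the square is not dominated from outside.* Then $a\in T$, and there are $7$ choices of $T$. Thin vertices are critical $3$ times in all. The total charge is at most $24+8<6\cdot7$.
- *All outside vertices, and $a$, are dominated from outside.* Then $|T|\ge2$ or $T=\{b\}$, giving $12$ choices. Thin vertices are critical $8$ times. The total is $64+8=6\cdot12$.
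- *All outside vertices are dominated from outside, but $a$ is not.* Then $a$ is not a stem, so it is thick. There are $11$ choices, namely those with $|T|\ge2$. Thin vertices are critical $9$ times, and $a$ pays $7$ in each of $\{u,b\}$ and $\{u',b\}$. The total is $72+8-14=6\cdot11$. ∎

### 4.4 The other thin vertices

**Lemma 10.** *Let $u$ be thin and in no square. Then $\mathbb E\operatorname{ch}(u)\le2$. Moreover, $\mathbb E\operatorname{ch}(u)$ is at most*

- *$24/13$ if $u$ is a twin;*
- *$9/5$ if $u$ is not a twin and has no thin neighbour;*
- *$13/7$ if $u$ is not a twin and lies in a triangle.*

*Proof.* Let $N(u)=\{a,b\}$ and $W=\{a,u,b\}$. Neither $a$ nor $b$ is a twin. If $u$ is a twin, then $e_a=e_b=0$. Put $\rho=4$ if $u$ is a twin, and $\rho=5$ otherwise. For each view at $u$ we list the possible sets $T=S\cap W$ and bound the sum of $\operatorname{ch}(u)$ over them.

**Views when $a$ and $b$ are not adjacent.** Give $a$ the status

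- X if some $y\in Y\setminus W$ has $N[y]\cap W=\{a\}$;
- U if there is no such $y$ and $a\in Y$;
- F otherwise.

Define the status of $b$ in the same way. If neither status is X, add a star when some $y\in Y\setminus W$ has $N[y]\cap W=\{a,b\}$. These data determine the possible sets $T$.

The vertex $u$ makes a table payment only for $T=\{a\}$ or $T=\{b\}$. It makes the extra payment to $a$ only if $T=\{a,b\}$ and $a$ is thin with status X, and similarly for $b$. When $u$ is critical, its charge is as follows, up to interchanging $a$ and $b$.

| $P(u)$ | $\{u\}$ | $\{a\}$ | $\{u,a\}$ | $W$ |
|---|---|---|---|---|
| $\operatorname{ch}(u)$ | $8$ | $1+4e_a$ | $2-2e_a-e_b$ | $-e_a-e_b$ |

Using (4) we obtain the following table, again up to symmetry. The status of $a$ is written first.

| view | sets $T$ | size | total charge at most |
|---|---|---|---|
| FF | all nonempty sets | 7 | $12+e_a+e_b$, or $16$ for a twin |
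| UF | $a,u,au,ab,ub,W$ | 6 | $11+2e_a-e_b$ |
| UU | $u,au,ab,ub,W$ | 5 | $2+3e_a+3e_b$ |
| FF\* | $a,b,au,ab,ub,W$ | 6 | $2\rho$ |
| UF\* | $a,au,ab,ub,W$ | 5 | $\rho+1+4e_a$ |
| UU\* | $au,ab,ub,W$ | 4 | $2+4e_a+4e_b$ |
| XF | $a,au,ab,W$ | 4 | $\rho+e_a$ |
| XU | $au,ab,W$ | 3 | $1+e_a+4e_b$ |
| XX | $ab,W$ | 2 | $e_a+e_b$ |

In the starred rows $e_a+e_b\le1$, because $u$ is in no square.

Fix a neighbour $a'\ne u$ of $a$. The map $R\mapsto R+a'$ injects the UF views into the FF views. Symmetrically, the FU views inject into the FF views.

**Views when $a$ and $b$ are adjacent.** Now $N[u]\subseteq N[a]\cap N[b]$, so $\operatorname{ch}(u)=0$ unless $|T|=1$.

- If $Y=\{u\}$, the size is $7$. The total is $12$, or $16$ for a twin.
- If $Y=\{u,a\}$, the size is $7$ and the total is at most $5+5+(2+e_a)$. The case $Y=\{u,b\}$ is symmetric.
- If $Y=W$, the size is $7$ and the total is at most $10$.
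- If $Y\not\subseteq W$, then $T\ne\{u\}$. If both $\{a\}$ and $\{b\}$ are allowed, the size is $6$ and the total is $2\rho$. If just one is allowed, the size is $4$ and the total is $\rho$. Otherwise the total is $0$.

**Conclusion for non-twins.** If $u$ is in a triangle, every view has mean at most $13/7$, and at most $12/7$ when $e_a=e_b=0$.

Suppose $u$ is in no triangle. Up to symmetry, the only view whose mean can exceed $2$ is UF with $e_a=1$ and $e_b=0$. Together with its FF image it has size $13$ and total at most $26$. Hence $\mathbb E\operatorname{ch}(u)\le2$.

If also $e_a=e_b=0$, group each FF view with its UF and FU preimages, where these exist. The groups have mean at most $12/7$, $23/13$ or $34/19$. All other views have mean at most $5/3$. Each of these numbers is below $9/5$.

**Conclusion for twins.** Let $u'$ be a twin of $u$. Every view with $Y\ne\{u\}$ has mean at most $11/6<24/13$.

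A view $R$ with $Y=\{u\}$ has size $7$ and total $16$, and it has $u'\in R$. Pair it with the view $R-u'$, for which $u'\in Y\subseteq W+u'$. This pairing is injective. By the lists above, the size and total of the second view are $(6,8)$, $(5,5)$ or $(4,2)$. So each pair has mean at most $24/13$. ∎

### 4.5 Completing the proof

Lemmas 8–10 give $\sum_v\mathbb E\operatorname{ch}(v)\le2t$, and Lemma 7 then gives (1). The bound $5n/8$ is a special case.

For (2), note that $\sigma(k)\le2(k+1)/3$, with equality exactly for $k\le2$. Also $5t/8+q/22\le7t/11$, with equality exactly when $t=4q$. This proves (2) and shows that the stated equality condition is necessary. It is sufficient because $\operatorname{avd}(C_4)=28/11$ and star-like graphs have average $2n/3$ [2]. ∎

We will need one refinement. Suppose that some thin vertex has no thin neighbour or lies in a triangle. Such a vertex is in no square, so one of the improved bounds of Lemma 10 applies.

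- If it is a twin, then it and its twin together save $4/13$ from the total $2t$.
- If it is a non-twin with no thin neighbour, it saves $1/5$.
- Otherwise it and a thin neighbour lie in a triangle, and together they save $2/7$.

Each saving is at least $1/5$, so Lemma 7 gives the following.

**Corollary 11.** *Let $G$ be connected with $\delta\ge2$. If some vertex of degree $2$ lies in a triangle or has no neighbour of degree $2$, then $\operatorname{avd}(G)\le5n/8-1/80$.*

## 5. Proof of Theorem 3

Let $D(G,x)=\sum_Sx^{|S|}$, summed over the dominating sets. A subset of a cycle dominates it exactly when no three consecutive vertices are omitted. Counting such subsets gives the following values.

| $m$ | 3 | 4 | 5 | 6 | 7 | 10 |
|---|---|---|---|---|---|---|
| $\operatorname{avd}(C_m)$ | 12/7 | 28/11 | 65/21 | 144/39 | 308/71 | 2740/443 |

Define the additive quantity $f(G)=7|V(G)|/11-\operatorname{avd}(G)$, and put $\varepsilon_r=f(C_{4+r})$. Then
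$$\varepsilon_0=0,\qquad\varepsilon_1=\tfrac{20}{231},\qquad\varepsilon_2=\tfrac{18}{143},\qquad\varepsilon_3=\tfrac{91}{781}.$$
We have $0<\varepsilon_1<\varepsilon_3<\varepsilon_2<2\varepsilon_1$, so the sum of any two nonzero $\varepsilon_i$ exceeds every $\varepsilon_r$. By additivity, it suffices to prove the following.

**Claim.** *If $H$ is connected of order $m$ with $\delta\ge2$, and $H\notin\{C_4,C_5,C_6,C_7\}$, then $f(H)>\varepsilon_{m\bmod4}$.*

For $m=3$ we have $f(H)=15/77>\varepsilon_3$. Theorem 2 gives $f(H)\ge m/88$, which settles $m=8$, $m=9$ and all $m\ge11$.

For the remaining orders, call a set *omissible* if its complement is dominating, that is, if it contains no closed neighbourhood.

### Orders 5, 6 and 7

Let $i_j$ count the omissible $j$-sets. All sets of size at most $2$ are omissible. The cycle $C_m$ has $i_3=\binom m3-m$ and $i_j=0$ for $j\ge5$. It has $i_4=0,3,14$ for $m=5,6,7$, respectively. The mean size of its omissible sets is below $3$. It therefore suffices to show that $i_3(H)>i_3(C_m)$ and $i_4(H)\ge i_4(C_m)$.

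Let $H$ have $n_2$ vertices of degree $2$ and $n_3$ of degree $3$. Since $n_2<m$, the first inequality holds. For the second, we must show that at most $12$ four-sets are non-omissible when $m=6$, and at most $21$ when $m=7$.

Form an auxiliary graph on the vertices of degree $2$, joining two of them if they are adjacent in $H$ or are twins. Let it have $\kappa$ components. The closed neighbourhoods of two joined vertices lie in a common four-set. Counting along a spanning forest, the number of non-omissible four-sets is at most
$$(m-3)n_2-(n_2-\kappa)+n_3.$$

- If $n_2\le m-3$, this is at most $(m-3)^2+3$, which is $12$ or $19$.
- If $n_2=m-2$, any two degree-$2$ vertices without a degree-$2$ neighbour are twins. So the auxiliary graph has at most one isolated vertex, and $\kappa\le\lceil n_2/2\rceil$. The bound is at most $12$ or $20$.
- If $n_2=m-1$, then $n_3=0$ by parity. The auxiliary graph has no isolated vertex, so $\kappa\le\lfloor n_2/2\rfloor$. The bound is at most $12$ or $21$.

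### Order 10

We must show that $\operatorname{avd}(H)<\operatorname{avd}(C_4\cup C_6)=892/143$. Equivalently, we need
$$\Phi(H):=\sum_{I\text{ omissible}}(143|I|-538)>0.$$
Let $H$ be a connected counterexample with the fewest edges. We have $50/8-1/80<892/143$. So by Corollary 11, each vertex of degree $2$ has a neighbour of degree $2$ and lies in no triangle.

**Step 1: vertices of degree at least 3 are pairwise nonadjacent.** Suppose $vw$ is an edge between two such vertices, and let $H'=H-vw$. Then $\Phi(H')\ge0$, with equality only if $H'=C_4\cup C_6$. This follows from minimality if $H'$ is connected, and from the smaller orders otherwise.

Every set omissible in $H'$ is omissible in $H$. The only possible new triples are $N_{H'}[v]$ and $N_{H'}[w]$. A new triple contributes $-109$ to $\Phi$, and each larger new set contributes at least $34$.

Suppose $I=N_{H'}[v]=\{v,a,b\}$ is omissible in $H$. Let $z$ be one of the six vertices outside $I+w$. If $I+z$ is not omissible in $H$, it contains $N[a]$, $N[b]$ or $N[z]$. In the last case $N(z)=\{a,b\}$, so one of $a,b$ has degree $2$, and its closed neighbourhood also lies in $I+z$. Since $I$ is omissible, each of $N[a]$ and $N[b]$ lies in $I+z$ for at most one $z$.

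So at least four sets $I+z$ are new, and they contribute at least $136>109$. They contain $v$ but not $w$, so they differ from the corresponding sets for $w$. Hence $\Phi(H)\ge\Phi(H')$, strictly if there is a new triple. There is a new triple when $H'=C_4\cup C_6$. Thus $\Phi(H)>0$, a contradiction.

**Step 2: the remaining graphs.** By the table of cycles, $H\ne C_{10}$. So $H$ consists of $h\ge1$ vertices of degree at least $3$, joined by at least $3h/2$ *threads*, meaning maximal paths of vertices of degree $2$. Each thread has at least two vertices. It has at least three if both ends attach to the same vertex. Thus $4h\le10$, and $h\le2$.

Listing the thread orders, there are seven possibilities:

- for $h=1$, cycles sharing one vertex: $F(3,6)$, $F(4,5)$, $F(3,3,3)$;
- for $h=2$, with every thread joining the two vertices: $\Theta(2,2,4)$, $\Theta(2,3,3)$, $\Theta(2,2,2,2)$;
- the graph $H_0$ formed by joining two $4$-cycles with a thread of order $2$.

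For a thread of order $j$, count by size the subsets of it that dominate it with the help of the selected attachment vertices. Let $A_j$, $B_j$ and $Z_j$ be the resulting polynomials when both attachments, only the left one, and neither are selected. A superscript $\circ$ requires the last thread vertex to be omitted, and $\circ\circ$ requires both the first and the last to be omitted.

Conditioning on the attachment vertices, and taking products over the threads, gives
$$D(F,x)=x\prod A+\prod Z-\prod Z^{\circ\circ},$$
$$D(\Theta,x)=x^2\prod A+2x\Big(\prod B-\prod B^\circ\Big)+\prod Z-2\prod Z^\circ+\prod Z^{\circ\circ}.$$
Conditioning on the joining thread of $H_0$ gives
$$D(H_0,x)=x^2(xA_3+Z_3)^2+2x(xA_3+Z_3)D(C_4,x)+x^2A_3^2 .$$

The thread polynomials count binary strings that have no three consecutive zeros once the attachments are included. Their values $(g(1),g'(1))$ are as follows.

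| $j$ | $A$ | $B$ | $B^\circ$ | $Z$ | $Z^\circ$ | $Z^{\circ\circ}$ |
|---|---|---|---|---|---|---|
| 2 | (4,4) | (3,4) | (1,1) | (3,4) | (1,1) | (0,0) |
| 3 | (7,12) | (6,11) | (2,3) | (5,10) | (2,3) | (1,1) |
| 4 | (13,30) | (11,27) | (4,8) | (9,24) | (3,7) | (1,2) |
| 5 | (24,70) | | | (17,55) | | (2,5) |
| 6 | (44,156) | | | (31,120) | | (4,12) |

The product rule now gives $\operatorname{avd}=D'(1)/D(1)$ for each graph.

| graph | avd | graph | avd |
|---|---|---|---|
| $F(3,6)$ | 2822/459 | $\Theta(2,2,4)$ | 2890/473 |
| $F(4,5)$ | 2836/463 | $\Theta(2,3,3)$ | 2884/471 |
| $F(3,3,3)$ | 2854/467 | $\Theta(2,2,2,2)$ | 2976/495 |
| $H_0$ | 2824/457 | | |

All seven values are below $6.2<892/143$. This proves the Claim and Theorem 3. ∎

## 6. Proof of Corollary 4

(a) We combine Theorem 2 with the copying argument of [3, Section 5]. Let $k=k_v$ and $H=G-L[v]$. Let $\mathcal A$ be the family of subsets of $V(H)$ dominating $V(H)\setminus N(v)$, and let $\alpha$ be their mean size. Then $\operatorname{avd}_v(G)=1+k/2+\alpha$. Let $\mathcal B\subseteq\mathcal A$ be the family of dominating sets of $H$.

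Form $G_r$ from $r$ copies of $G$ by identifying their copies of $L[v]$. It has $2^k|\mathcal A|^r$ dominating sets containing $v$ and $|\mathcal B|^r$ omitting $v$. Either $\mathcal B=\mathcal A$, or the proportion omitting $v$ tends to $0$. In both cases $\operatorname{avd}(G_r)/r\to\alpha$ as $r\to\infty$.

Every vertex keeps its role as a leaf, stem or core vertex in $G_r$. Applying (1) to $G_r$, dividing by $r$ and taking the limit gives
$$\alpha\le\sum_{s\ne v}\sigma(k_s)+\frac{7t}{11}\le\frac{2(n-k-1)}3-\frac t{33}.$$
Hence
$$\operatorname{avd}_v(G)\le\frac{4n+2-k}6-\frac t{33}\le\frac{4n+1}6.$$
Equality forces $k=1$, $t=0$ and $k_s\le2$ for all $s$. Conversely, under these conditions the sets $S\cap L[s]$ are independent, and $\operatorname{avd}_v(G)=\frac32+\frac23(n-2)=\frac{4n+1}6$.

(b) By (a) we may assume that $v$ has no neighbour of degree one. Attach a new leaf to $v$. This raises $\operatorname{avd}_v$ by exactly $1/2$, so (a) gives
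$$\operatorname{avd}_v(G)\le\frac{4(n+1)+1}6-\frac12=\frac{2n+1}3.\qquad∎$$

## References

[1] I. Beaton and J. I. Brown, *The average order of dominating sets of a graph*, Discrete Math. 344 (2021); arXiv:2008.06531.

[2] I. Beaton and B. Cameron, *A tight upper bound on the average order of dominating sets of a graph*, arXiv:2208.10475.

[3] T. Chen, W. He, H.-J. Lai and J. Li, *On the local average order of dominating sets*, arXiv:2610.11446.

[4] E. Davies, M. Jenssen, W. Perkins and B. Roberts, *Independent sets, matchings, and occupancy fractions*, arXiv:1508.04675.

[5] A. Erey, *On the average order of a dominating set of a forest*, Discrete Math. 346 (2023), 113127.
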